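\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3.4cm,bottom=3.4cm,inner=2.4cm,outer=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\newcommand{\lL}{\underline{L}}
\newcommand{\uL}{\overline{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A first moment proof for the local fluctuations of random walks]{A first moment proof of the large deviations for the local fluctuations of random walks}
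\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barral and Loiseau proved that the large deviations of a stationary mixing random walk can be read on almost every path, by cutting the path into exponentially many blocks. We give a short proof of their theorem, under the same assumptions, which uses only first moments of sums over blocks. The $L^p$ inequality for mixing sequences on which the original proof rests is replaced by an elementary counting lemma, whose proof applies the definition of the mixing coefficients once. The same lemma yields their almost sure large deviation principle in normed spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n=X_1+\dots+X_n$ be a random walk with i.i.d.\ real increments. Put $\Lambda(\lambda)=\log\E e^{\lambda X_1}$ and $\Lambda^*(x)=\sup_\lambda\{\lambda x-\Lambda(\lambda)\}$, and let $\D$ be the interior of $\{\Lambda<\infty\}$. By Cram\'er's theorem, a block of $n$ steps has slope close to $x$ with probability roughly $e^{-n\Lambda^*(x)}$. So one expects that a single path, cut into $k(n)$ such blocks, shows this slope with the right frequency if $k(n)$ is much larger than $e^{n\Lambda^*(x)}$, and does not show it at all if $k(n)$ is much smaller.

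To make this precise, fix positive integers $k(n)$, let $x_{n,j}=(S_{jn}-S_{(j-1)n})/n$, and set
$$
\mu_n^\omega=\frac1{k(n)}\sum_{j=1}^{k(n)}\delta_{x_{n,j}(\omega)},\qquad
\Lambda_n^\omega(\lambda)=\frac1n\log\int e^{n\lambda y}\,{\rm d}\mu_n^\omega(y).
$$
Throughout the paper $B(x,\epsilon)$ is a closed ball, and
$$
c_n=\frac{\log k(n)}{n},\qquad \lc=\liminf_{n\to\infty}c_n,\qquad \uc=\limsup_{n\to\infty}c_n .
$$
The following is Theorem 1.1 of Barral and Loiseau \cite{BL} (we use the numbering of the arXiv version).

\begin{thm}\label{iid}
Let $\lambda_0\in\D$ and $x_0=\Lambda'(\lambda_0)$.
\begin{enumerate}
\item If $\lc>\Lambda^*(x_0)$, then almost surely $\Lambda_n^\omega\to\Lambda$ on a deterministic neighborhood of $\lambda_0$, and
$$
\lim_{\epsilon\to0}\lim_{n\to\infty}\frac1n\log\mu_n^\omega(B(x_0,\epsilon))=-\Lambda^*(x_0).
$$
\item If $\uc<\Lambda^*(x_0)$ and $\epsilon$ is small, then almost surely $\mu_n^\omega(B(x_0,\epsilon))=0$ for large $n$.
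\item If $c_n\to\Lambda^*(x_0)$, then almost surely $\Lambda_n^\omega(t\lambda_0)\to\Lambda(\lambda_0)+(t-1)\lambda_0x_0$ for all $t\ge1$.
\end{enumerate}
\end{thm}

The main theorem of \cite{BL}, restated below as Theorem~\ref{main}, extends this to $\R^d$-valued functionals of strongly mixing processes. Our purpose is to give a simpler proof of that general theorem.

The proof in \cite{BL}, the only one we know in the mixing case, starts from $\Lambda_n^\omega$. It bounds the $L^p$ norm, $1<p<2$, of a centered sum of exponentials by a moment inequality of Rio \cite{Rio}, which involves quantile functions and the inverse of the mixing rate. H\"older's inequality and a Taylor expansion then lead to an estimate in which two exponents and a radius must be tuned together. The frequencies of blocks are deduced afterwards.

We count blocks first. The upper bounds come from Markov's inequality. The lower bounds come from one observation: \emph{if we stop counting occurrences of an event $\ell$ steps after the count has exceeded $s$, we count at most $s+\ell$ of them.} Taking expectations in this statement shows that the count is unlikely to stay below $s$ for long (Lemma~\ref{count}). Once the frequencies are known, $\Lambda_n^\omega$ lies asymptotically above the tangent planes of $\Lambda$ at the observed slopes, and this one inequality gives the lower bounds in both (1) and (3). We need no moment inequality, covariance inequality, variance computation or truncation.

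Several ingredients are borrowed. For independent blocks, $\Lambda_n^\omega$ is essentially the free energy of Derrida's random energy model \cite{Der}, where it is standard to count first: see Dorlas and Wedagedera \cite{DW}, and Jana and Rao \cite{JR}, who use Chebyshev's inequality and then Varadhan's lemma. The threshold $e^{n\Lambda^*(x)}$ is that of the Erd\H{o}s--R\'enyi law \cite{ER}, and it reappears for independent samples in importance sampling \cite{CD}. Lemma~\ref{count} adapts the usual proof of Wald's identity \cite{Wald}; the device of summing some steps past the stopping time is used for $m$-dependent sequences by Janson \cite{Jan}. Lemma~\ref{tilt} is the classical change of measure in the G\"artner--Ellis theorem. From \cite{BL} we keep the comparison of nested balls, the use of convexity to pass from a dense set to a ball, and the power inequality behind the upper bound in (3). Our contribution is to see that Wald's argument is all that is needed to handle the dependence.

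Section~\ref{results} contains the general statements, Section~\ref{example} an example that clarifies one of them, and Section~\ref{proofs} the proofs. We do not treat the rates of convergence obtained in \cite[Theorems 2.4 and 2.5]{BL}.

\subsection*{General facts about convexity and large deviations}
The proof of Theorem~\ref{main} uses two textbook facts \cite[Theorems 25.5 and 10.8]{Roc}. Let $U\subset\R^d$ be open and convex.

\smallskip
{\bf (F1)} A finite convex function on $U$ is differentiable on a dense subset of $U$, and its gradient is continuous on the set where it exists.

{\bf (F2)} If finite convex functions on $U$ converge to a finite convex function at each point of a dense subset of $U$, then they converge to it uniformly on compact subsets of $U$.

\smallskip
For the other two theorems we recall some terminology. Probability measures $\mu_n$ satisfy the large deviation principle (LDP) with lower semicontinuous rate function $I\ge0$ if
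$$
\liminf_{n\to\infty}\frac1n\log\mu_n(O)\ge-\inf_OI,\qquad \limsup_{n\to\infty}\frac1n\log\mu_n(F)\le-\inf_FI
$$
for $O$ open and $F$ closed. In the weak LDP, $F$ is restricted to be compact. The sequence is exponentially tight if for each $a>0$ some compact $K_a$ has $\limsup_n\frac1n\log\mu_n(K_a^c)\le-a$. The weak LDP and exponential tightness imply the LDP, with $I$ good, that is, having compact level sets \cite[Lemma 1.2.18]{DZ}. Cram\'er's theorem \cite[Theorem 2.2.3]{DZ} says that in the real i.i.d.\ case the laws of $S_n/n$ satisfy the LDP with rate $\Lambda^*$.

\section{Large deviations for local fluctuations of mixing processes}\label{results}

Let $X=(X_i)_{i\ge1}$ be a stationary process with values in a measurable space $E$, and let $T$ be the shift on $E^{\N_+}$. The strong mixing coefficients of $X$ are $\alpha_0=1/2$ and, for $m\ge1$,
$$
\alpha_m=\sup\big\{|\P(U\cap V)-\P(U)\P(V)|:\ i\ge1,\ U\in\sigma(X_j:j\le i),\ V\in\sigma(X_j:j\ge i+m)\big\}.
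$$
They are nonincreasing. Put $\alpha^{-1}(u)=\inf\{m:\alpha_m\le u\}$.

For each $n$, let $S_n\Phi$ be a measurable map from $E^{\N_+}$ to a normed space $\Y$, for instance a Birkhoff sum. The variables
$$
x_{n,j}=S_n\Phi(T^{(j-1)n}X)/n\qquad(j\ge1)
$$
have a common law $\mu_n$, and $\mu_n^\omega$ denotes the empirical measure of the first $k(n)$ of them. When $\Y$ is the Euclidean space $\R^d$, let
$$
\Lambda_n(\lambda)=\frac1n\log\int e^{n\scal{\lambda}{y}}\,{\rm d}\mu_n(y),\qquad
\Lambda_n^\omega(\lambda)=\frac1n\log\int e^{n\scal{\lambda}{y}}\,{\rm d}\mu_n^\omega(y).
$$
These functions are convex, and $\Lambda_n^\omega$ is finite. The assumptions, and their labels, are those of \cite{BL}.

\medskip
{\bf (1) Large deviations.}

{\bf (A1)} $(\mu_n)$ satisfies the LDP in $\Y$ with rate function $I$.

{\bf (A1')} $\Y=\R^d$, and $\Lambda_n$ converges pointwise to a finite limit $\Lambda$ on a convex open set $\D$.

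\medskip
{\bf (2) Mixing.}

{\bf (A2)} $M_h=\int_0^1\alpha^{-1}(u)^h\,{\rm d}u$ is finite for every $h>0$.

\medskip
{\bf (3) Approximation.}

{\bf (A3)} There are measurable maps $S_n\Phi_n:E^{\N_+}\to\Y$, depending only on the first $2n$ coordinates, such that $\delta_n=\sup\|S_n\Phi-S_n\Phi_n\|/n\to0$.

\medskip
Since $\alpha^{-1}(u)>m$ for $u<\alpha_m$, assumption {\bf (A2)} gives
\begin{equation}\label{poly}
\alpha_m\le M_h\,m^{-h}\qquad(m\ge1,\ h>0).
\end{equation}
Under {\bf (A1')} put $\Lambda^*(x)=\sup_{\lambda\in\D}\{\scal{\lambda}{x}-\Lambda(\lambda)\}$. If $x=\nabla\Lambda(\lambda)$, then by convexity $\Lambda^*(x)=\scal{\lambda}{x}-\Lambda(\lambda)$. Finally, for a Borel set $B$ we write
$$
\lL(B)=\liminf_{n\to\infty}\frac1n\log\mu_n(B),\qquad \uL(B)=\limsup_{n\to\infty}\frac1n\log\mu_n(B),
$$
and we define $\lL^\omega(B)$ and $\uL^\omega(B)$ in the same way from $\mu_n^\omega$.

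\begin{thm}[{\cite[Theorem 2.3]{BL}}]\label{main}
Assume {\bf (A1')}, {\bf (A2)} and {\bf (A3)}. Suppose that $\Lambda$ is differentiable at $\lambda_0\in\D$, and let $x_0=\nabla\Lambda(\lambda_0)$.
\begin{enumerate}
\item If $\lc>\Lambda^*(x_0)$, there is a ball $B(\lambda_0,r)\subset\D$, $r>0$, on which almost surely $\Lambda_n^\omega\to\Lambda$ uniformly.
\item If $\lc>\Lambda^*(x_0)$, then almost surely
\begin{equation}\label{local}
\lim_{\epsilon\to0}\lL^\omega(B(x_0,\epsilon))=\lim_{\epsilon\to0}\uL^\omega(B(x_0,\epsilon))=-\Lambda^*(x_0).
\end{equation}
If $\uc<\Lambda^*(x_0)$, there is $\epsilon>0$ such that almost surely $\mu_n^\omega(B(x_0,\epsilon))=0$ for large $n$.
\item If $c_n\to\Lambda^*(x_0)$ and $t\mapsto\Lambda(t\lambda_0)$ is strictly convex at $1$, then almost surely, for all $t\ge1$,
$$
\lim_{n\to\infty}\Lambda_n^\omega(t\lambda_0)=\Lambda(\lambda_0)+(t-1)\scal{\lambda_0}{x_0}.
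$$
\end{enumerate}
\end{thm}

\begin{rem}
(1) As in \cite{BL}, strict convexity at $1$ is used in the following form: $t\mapsto\Lambda(t\lambda_0)$ is not affine on any interval $[s,1]$ with $s<1$.

(2) In \cite{BL}, \eqref{local} is written as an iterated limit $\lim_\epsilon\lim_n$. In this generality it has to be read as in \eqref{local}, because the inner limit may fail to exist (Section~\ref{example}). In the setting of Theorem~\ref{iid} the inner limit does exist, and we prove this.
\end{rem}

The same argument gives the results of \cite{BL} in normed spaces.

\begin{thm}[{\cite[Theorems 2.1 and 2.2]{BL}}]\label{normed}
Assume {\bf (A1)}, {\bf (A2)} and {\bf (A3)}.
\begin{enumerate}
\item Let $x\in\Y$. If $I(x)<\lc$ or $I(x)=\infty$, then almost surely $\lL^\omega(B(x,\epsilon))$ and $\uL^\omega(B(x,\epsilon))$ tend to $-I(x)$ as $\epsilon\to0$. If $\uc<I(x)$, there is $\epsilon>0$ such that almost surely $\mu_n^\omega(B(x,\epsilon))=0$ for large $n$.
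\item Exponential tightness of $(\mu_n)$ implies that of $(\mu_n^\omega)$, almost surely.
\item If $\Y$ is separable and $I(x)<\lc$ whenever $I(x)<\infty$, then almost surely $(\mu_n^\omega)$ satisfies the weak LDP with rate $I$. If also $(\mu_n)$ is exponentially tight, this is a full LDP and $I$ is good.
\end{enumerate}
\end{thm}

\section{An example}\label{example}

This example explains the form of \eqref{local} and is not used in the proofs. Let the $X_i$ be independent exponential variables of mean $1$, and let $k(n)=\lceil e^{2n}\rceil$. Put $S_n\Phi(X)=\min(X_1,n)$ for even $n$, and $S_n\Phi(X)=n\mathbf 1_{\{X_1\ge n\}}$ for odd $n$. Then {\bf (A1')}, {\bf (A2)} and {\bf (A3)} hold with $\Lambda(\lambda)=\max(0,\lambda-1)$. For $\lambda_0=2$ we have $x_0=1$ and $\Lambda^*(x_0)=1<\lc$.

For $0<\epsilon<1$, the probability $\mu_n(B(1,\epsilon))$ equals $e^{-(1-\epsilon)n}$ for even $n$ and $e^{-n}$ for odd $n$. By Proposition~\ref{compare} below, almost surely $\frac1n\log\mu_n^\omega(B(1,\epsilon))$ is at least $-1+\epsilon/2-o(1)$ along even $n$ and at most $-1+o(1)$ along odd $n$. So it does not converge.

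\section{Proofs of the main results}\label{proofs}

We begin with the counting lemma.

\begin{lem}\label{count}
Let $A_1,A_2,\dots$ be events of the same probability $p$, and let $N_j=\mathbf 1_{A_1}+\dots+\mathbf 1_{A_j}$. Suppose that an integer $\ell\ge1$ and a number $\alpha\ge0$ satisfy
$$
\P(U\cap A_{j+\ell})\ge p\,\P(U)-\alpha\qquad\text{for all }j\ge1\text{ and }U\in\sigma(A_1,\dots,A_j).
$$
Then for all $k\ge1$ and $s\ge0$,
$$
p\,\P(N_k\le s)\le\frac{s+\ell}{k}+\alpha .
$$
\end{lem}

\begin{proof}
Set $N_0=0$, and let $\tau$ be the largest $j\in\{0,\dots,k\}$ with $N_j\le s$. Then
$$
\sum_{j=1}^k\mathbf 1_{\{N_j\le s\}}\mathbf 1_{A_{j+\ell}}=\sum_{j=1}^{\tau}\mathbf 1_{A_{j+\ell}}\le N_{\tau+\ell}\le s+\ell .
$$
Each of the $k$ terms on the left has expectation at least $p\,\P(N_j\le s)-\alpha\ge p\,\P(N_k\le s)-\alpha$.
\end{proof}

It follows that $\mu_n^\omega$ and $\mu_n$ agree up to a factor $n^2$ on balls that are not too rare, provided the radius may change slightly. This is the only place where mixing is used.

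\begin{prop}\label{compare}
Assume {\bf (A2)} and {\bf (A3)}.
\begin{enumerate}
\item If $f_n\ge0$ are measurable functions on $\Y$, then almost surely $\int f_n\,{\rm d}\mu_n^\omega\le n^2\int f_n\,{\rm d}\mu_n$ for large $n$.
\item If $x\in\Y$, $0<\epsilon'<\epsilon$ and $\lL(B(x,\epsilon'))>-\lc$, then almost surely $\mu_n^\omega(B(x,\epsilon))\ge n^{-2}\mu_n(B(x,\epsilon'))$ for large $n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The mean of $\int f_n\,{\rm d}\mu_n^\omega$ is $\int f_n\,{\rm d}\mu_n$. Apply Markov's inequality and the Borel--Cantelli lemma.

(2) Choose $b,\eta>0$ such that, for large $n$,
$$
\mu_n(B(x,\epsilon'))\ge e^{-bn},\qquad k:=k(n)\ge e^{(b+2\eta)n},\qquad \epsilon'+2\delta_n\le\epsilon .
$$
For such an $n$ let $A_j=\{S_n\Phi_n(T^{(j-1)n}X)/n\in B(x,\epsilon'+\delta_n)\}$. By {\bf (A3)},
$$
\{x_{n,j}\in B(x,\epsilon')\}\subset A_j\subset\{x_{n,j}\in B(x,\epsilon)\},
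$$
so that $p\ge\mu_n(B(x,\epsilon'))$ and $N_k\le k\,\mu_n^\omega(B(x,\epsilon))$. Let $m=\lceil e^{\eta n}\rceil$. The events $A_1,\dots,A_j$ involve only the $X_i$ with $i\le(j+1)n$, and $A_{j+m+1}$ only those with $i>(j+m)n$. These indices differ by at least $m$, so Lemma~\ref{count} applies with $\ell=m+1$ and $\alpha=\alpha_m$. Taking $s=kp/n^2$ and using \eqref{poly}, we get
\begin{equation}\label{sum}
\P\Big(\frac{N_k}{k}\le \frac{p}{n^2}\Big)\le\frac1{n^2}+\frac{m+1}{kp}+\frac{\alpha_m}{p}\le\frac1{n^2}+3e^{-\eta n}+M_he^{(b-h\eta)n}.
\end{equation}
For $h>b/\eta$ this is summable, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

The last ingredient concerns only the deterministic measures $\mu_n$. It is standard, and we include the proof for completeness.

\begin{lem}\label{tilt}
Assume {\bf (A1')}. If $\lambda\in\D$ and $x=\nabla\Lambda(\lambda)$ exists, then $\lL(B(x,\epsilon))\ge-\Lambda^*(x)$ for every $\epsilon>0$.
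\end{lem}

\begin{proof}
For large $n$, ${\rm d}\nu_n(y)=e^{n\scal{\lambda}{y}-n\Lambda_n(\lambda)}\,{\rm d}\mu_n(y)$ is a probability measure. The complement of $B=B(x,\epsilon)$ is covered by the $2d$ half-spaces $\{y:\scal{v}{y-x}\ge\epsilon/d\}$, where $\pm v$ is a coordinate vector. For $u>0$, Markov's inequality bounds the $\nu_n$-measure of such a half-space by
$$
\exp\big(n\,[\Lambda_n(\lambda+uv)-\Lambda_n(\lambda)-u\scal{v}{x}-u\epsilon/d\,]\big).
$$
As $n\to\infty$ the bracket tends to $o(u)-u\epsilon/d$, which is negative for small $u$. Hence $\nu_n(B)\to1$. Since
$$
\mu_n(B)\ge\nu_n(B)\exp\big(n\,[\Lambda_n(\lambda)-\scal{\lambda}{x}-\epsilon\|\lambda\|]\big),
$$
we get $\lL(B(x,\epsilon))\ge-\Lambda^*(x)-\epsilon\|\lambda\|$. The left side is nondecreasing in $\epsilon$, so the last term can be dropped.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Proposition~\ref{compare}(1) with $f_n(y)=e^{n\scal{\lambda}{y}}$ shows that, for each $\lambda\in\D$, almost surely
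\begin{equation}\label{upper}
\limsup_{n\to\infty}\Lambda_n^\omega(\lambda)\le\Lambda(\lambda).
\end{equation}
Restricting the integral that defines $\Lambda_n^\omega$ to a ball gives, for all $\xi,x\in\R^d$ and $\epsilon>0$,
\begin{equation}\label{ball}
\Lambda_n^\omega(\xi)\ge\scal{\xi}{x}-\epsilon\|\xi\|+\frac1n\log\mu_n^\omega(B(x,\epsilon)).
\end{equation}
We prove part (2) first.

\medskip\noindent
(2) By \eqref{upper} and \eqref{ball} with $\lambda=\xi=\lambda_0$, almost surely, for all $\epsilon>0$,
$$
\uL^\omega(B(x_0,\epsilon))\le-\Lambda^*(x_0)+\epsilon\|\lambda_0\|.
$$
If $\uc<\Lambda^*(x_0)$, fix $\epsilon$ with $\uc+\epsilon\|\lambda_0\|<\Lambda^*(x_0)$. Then the integer $k(n)\mu_n^\omega(B(x_0,\epsilon))$ tends to $0$, so it is eventually $0$. If $\lc>\Lambda^*(x_0)$, then Lemma~\ref{tilt} and Proposition~\ref{compare}(2), with $\epsilon'=\epsilon/2$, give almost surely $\lL^\omega(B(x_0,\epsilon))\ge-\Lambda^*(x_0)$ for all rational $\epsilon>0$, and hence for all $\epsilon>0$. This proves \eqref{local}.

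\medskip\noindent
(1) Let $G$ be the set of points of $\D$ where $\Lambda$ is differentiable, and for $\lambda\in G$ put
$$
H(\lambda)=\Lambda^*(\nabla\Lambda(\lambda))=\scal{\lambda}{\nabla\Lambda(\lambda)}-\Lambda(\lambda).
$$
If $\lambda\in G$ and $H(\lambda)<\lc$, we may apply \eqref{local} at $\lambda$ and insert it in \eqref{ball} with $x=\nabla\Lambda(\lambda)$. We find that almost surely
\begin{equation}\label{tangent}
\liminf_{n\to\infty}\Lambda_n^\omega(\xi)\ge\Lambda(\lambda)+\scal{\xi-\lambda}{\nabla\Lambda(\lambda)}\qquad\text{for all }\xi\in\R^d.
\end{equation}
By {\bf (F1)}, $G$ is dense in $\D$ and $H$ is continuous on $G$. As $H(\lambda_0)<\lc$, there is an open ball $U\subset\D$ centered at $\lambda_0$ with $H<\lc$ on $G\cap U$. For each $\lambda\in G\cap U$, \eqref{upper} and \eqref{tangent} with $\xi=\lambda$ give $\Lambda_n^\omega(\lambda)\to\Lambda(\lambda)$ almost surely. Use this on a countable dense subset of $G\cap U$, and conclude by {\bf (F2)}.

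\medskip\noindent
(3) Replacing $S_n\Phi$ by $\scal{\lambda_0}{S_n\Phi}$ preserves the assumptions and the value $\Lambda^*(x_0)$, and replaces $x_0$ by $\scal{\lambda_0}{x_0}$. So we may assume that $d=1$ and $\lambda_0=1$. Then $c_n\to\Lambda^*(x_0)=x_0-\Lambda(1)$.

For $t\ge1$, the inequality $\sum a_j^t\le(\sum a_j)^t$ with $a_j=e^{nx_{n,j}}$ reads $\Lambda_n^\omega(t)+c_n\le t(\Lambda_n^\omega(1)+c_n)$. By \eqref{upper} at $\lambda=1$, almost surely, for all $t\ge1$,
$$
\limsup_{n\to\infty}\Lambda_n^\omega(t)\le t\Lambda(1)+(t-1)\Lambda^*(x_0)=\Lambda(1)+(t-1)x_0 .
$$
For $s\in G\cap(0,1)$, strict convexity gives $\Lambda'(s)<x_0$, and therefore
$$
H(s)=s\Lambda'(s)-\Lambda(s)<sx_0-\Lambda(s)\le\Lambda^*(x_0)=\lc .
$$
Thus \eqref{tangent} holds at $\lambda=s$. Let $s\uparrow1$ along a sequence in $G$. By {\bf (F1)} we obtain, almost surely, $\liminf_n\Lambda_n^\omega(t)\ge\Lambda(1)+(t-1)x_0$ for all $t$.\qed

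\subsection{Proof of Theorem~\ref{iid}}
If $X_1$ is almost surely constant, all the assertions are immediate. Otherwise $\Lambda$ is smooth with $\Lambda''>0$ on $\D$. Theorem~\ref{main} applies, since $\Lambda_n=\Lambda$, $\delta_n=0$ and $\alpha_m=0$ for $m\ge1$. In part (3) the strict convexity holds unless $\lambda_0=0$, and then both sides vanish.

It remains to show that the inner limit in part (1) exists. The function $\Lambda^*$ is finite and continuous on the open interval $\Lambda'(\D)$, which contains $x_0$. So, for $\epsilon$ smaller than some $\epsilon_0$, Cram\'er's theorem gives $\frac1n\log\mu_n(B(x_0,\epsilon))\to-g(\epsilon)$, where $g(\epsilon)=\min_{B(x_0,\epsilon)}\Lambda^*$ is continuous and $g(\epsilon)\le\Lambda^*(x_0)<\lc$. Apply Proposition~\ref{compare} to rational radii. Almost surely, whenever $0<\epsilon'<\epsilon<\epsilon''<\epsilon_0$ with $\epsilon',\epsilon''$ rational,
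$$
-g(\epsilon')\le\lL^\omega(B(x_0,\epsilon))\le\uL^\omega(B(x_0,\epsilon))\le-g(\epsilon'').
$$
By continuity, the inner limit exists and equals $-g(\epsilon)$ for all $\epsilon<\epsilon_0$.\qed

\subsection{Proof of Theorem~\ref{normed}}
(1) The LDP gives $\lL(B(x,\epsilon))\ge-I(x)$ for every $\epsilon$. Together with lower semicontinuity, it also gives $\lim_{\epsilon\to0}\uL(B(x,\epsilon))\le-I(x)$. Proposition~\ref{compare}, applied to rational radii, transfers the second bound to $\mu_n^\omega$ in all cases, and the first when $I(x)<\lc$. If $\uc<I(x)$, choose $B=B(x,\epsilon)$ with $\uL(B)<-\uc$. Almost surely the integer $k(n)\mu_n^\omega(B)$ is eventually at most $n^2k(n)\mu_n(B)$, which tends to $0$.

\medskip\noindent
(2) Apply Proposition~\ref{compare}(1) to the indicators of $K_a^c$, $a\in\N_+$.

\medskip\noindent
(3) Let $\mathcal B$ be the family of balls with rational radii centered in a fixed countable dense set. Almost surely, Proposition~\ref{compare} holds for all balls of $\mathcal B$, and all pairs of them, to which it applies. If $O$ is open, $y\in O$ and $I(y)<\infty$, choose $B'\subset B\subset O$ in $\mathcal B$, concentric with distinct radii, such that $y$ is interior to $B'$. Then $\lL(B')\ge-I(y)>-\lc$, so $\lL^\omega(O)\ge-I(y)$. If $K$ is compact and $a<\inf_KI$, lower semicontinuity lets us cover $K$ by finitely many balls of $\mathcal B$ on which $I>a$, so $\uL^\omega(K)\le-a$. This is the weak LDP, and the last assertion follows from (2).\qed

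\begin{thebibliography}{99}

\bibitem{BL} J. Barral and P. Loiseau, \emph{Large deviations for the local fluctuations of random walks}, Stochastic Process. Appl. \textbf{121} (2011), 2272--2302; arXiv:1004.3713.

\bibitem{CD} S. Chatterjee and P. Diaconis, \emph{The sample size required in importance sampling}, Ann. Appl. Probab. \textbf{28} (2018), 1099--1135.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{Der} B. Derrida, \emph{Random-energy model: an exactly solvable model of disordered systems}, Phys. Rev. B \textbf{24} (1981), 2613--2626.

\bibitem{DW} T. C. Dorlas and J. R. Wedagedera, \emph{Large deviations and the random energy model}, Internat. J. Modern Phys. B \textbf{15} (2001), 1--15.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{On a new law of large numbers}, J. Analyse Math. \textbf{23} (1970), 103--111.

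\bibitem{JR} N. K. Jana and B. V. Rao, \emph{Large deviations and random energy models}, arXiv:math/0612836.

\bibitem{Jan} S. Janson, \emph{Renewal theory for $m$-dependent variables}, Ann. Probab. \textbf{11} (1983), 558--568.

\bibitem{Rio} E. Rio, \emph{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}, Springer, 2000.

\bibitem{Roc} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Wald} A. Wald, \emph{On cumulative sums of random variables}, Ann. Math. Statist. \textbf{15} (1944), 283--296.

\end{thebibliography}

\end{document}
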